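\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bU}{\mathbf U}
\newcommand{\bG}{\mathbf G}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sG}{\mathscr G}
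\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{\mathbin{\llcorner}}

\title[Boundary regularity by comparison]{Boundary regularity for $2d$ minimizing currents with arbitrary multiplicity: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a $2$-dimensional area-minimizing integral current in $\R^{2+n}$ whose boundary is a $C^{3,\alpha_0}$ curve taken with multiplicity $Q$. De Lellis, Nardulli and Steinbr\"uchel proved that $T$ is regular at every boundary point of density less than $\frac{Q+1}{2}$. We give a short proof of their theorem. Like the original one, it starts from the uniqueness of boundary tangent cones, but it needs no center manifold, no multivalued Lipschitz approximation and no theory of multivalued Dirichlet minimizers. We minimize the calibration defect of $T$ over nearby minimal graphs and divide it by the variance of the sheets. This quotient is then controlled by comparing $T$ with surfaces built on its $1$-dimensional slices.
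\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be an area-minimizing integral current whose boundary is a smooth submanifold $\Gamma$, counted with a positive integer multiplicity $Q$. This note concerns the shape of $T$ near $\Gamma$ when $T$ has dimension $2$, while $Q$ and the codimension are arbitrary. In codimension $1$ there are no boundary singularities, by the work of Hardt and Simon \cite{HS} and White \cite{Wh2}. For $Q=1$ and any codimension, Allard \cite{All} proved regularity at the points where the density is close to $\frac12$. He asked for a counterpart when $Q>1$, and so did White in \cite[Problem 4.19]{Coll}. For $2$-dimensional currents the answer was found by De Lellis, Nardulli and Steinbr\"uchel \cite{DNS}. To state it, we write $\Theta(T,p)=\lim_{r\downarrow0}\|T\|(\bB_r(p))/(\pi r^2)$ and recall their notion of regularity.

\begin{definition}\label{d:regular}
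A point $q\in\Gamma$ is \textbf{\emph{regular}} if in some neighborhood $U'$ of $q$ we have $T\res U'=\sum_{j=1}^Jk_j\cur{\Sigma_j}$, where the $k_j$ are positive integers and:
\begin{itemize}
\item[(a)] each $\Sigma_j$ is an oriented embedded $C^1$ surface in $U'$ with boundary $\Gamma\cap U'$;
\item[(b)] $\Sigma_j\cap\Sigma_l=\Gamma\cap U'$ for $j\ne l$;
\item[(c)] at each point of $\Gamma\cap U'$ the tangent half-planes (equivalently, the oriented tangent planes) of the $\Sigma_j$ are pairwise distinct.
\end{itemize}
\end{definition}

\begin{theorem}[De Lellis--Nardulli--Steinbr\"uchel]\label{t:main}
Let $\Gamma$ be an embedded arc of class $C^{3,\alpha_0}$, $\alpha_0>0$, in an open set $U\subset\R^{2+n}$. Let $T$ be a $2$-dimensional area-minimizing integral current in $U$ with $\partial T=Q\cur\Gamma$. Then every $q\in\Gamma$ with $\Theta(T,q)<\frac{Q+1}2$ is regular.
\end{theorem}

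Our purpose is to give a simpler proof of this theorem. The difficulty lies in the following special case.

\begin{theorem}\label{t:flat}
Let $T$ and $\Gamma$ be as in Theorem \ref{t:main}. If a tangent cone to $T$ at $q\in\Gamma$ is $Q\cur V$ for a half-plane $V$, then near $q$ we have $T=Q\cur\Sigma$, where $\Sigma$ is an embedded minimal surface which is $C^2$ up to its boundary $\Gamma$.
\end{theorem}

We also recover the global statement of \cite{DNS}.

\begin{corollary}\label{c:convex}
Let $\Gamma_1,\dots,\Gamma_N$ be disjoint simple closed $C^{3,\alpha_0}$ curves on the boundary of a bounded uniformly convex $C^2$ domain. If $T$ is area-minimizing in $\R^{2+n}$ and $\partial T=\sum_iQ_i\cur{\Gamma_i}$, then all its boundary points are regular.
\end{corollary}

The proof in \cite{DNS} takes more than a hundred pages and carries Almgren's program \cite{Alm,DS} to the boundary, following in part \cite{DDHM}. It develops a linear theory of multivalued functions, a strong Lipschitz approximation, and a sequence of center manifolds with their normal approximations. It then estimates the jumps of the frequency from one center manifold to the next. The extension to higher dimensions by Fleschler \cite{Fl} and Fleschler and Resende \cite{FR} adapts the same machinery. We know of no earlier proof which avoids it.

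None of these constructions appears here, and we use no result of \cite{DNS}, no interior regularity theorem, and neither of Allard's regularity theorems. We rely on textbook facts about currents, $BV$ functions and linear elliptic equations, and on one further input. This is the classification and uniqueness of boundary tangent cones, proved in the separate note \cite{DNSu} after White \cite{Wh} and Hirsch and Marini \cite{HM}. It is stated as Theorem \ref{t:cones}, and it is also the point of departure of \cite{DNS}.

Two ideas are taken from \cite{DNS}: splitting $T$ along the pages of its tangent cone, and the observation that a blow-up of degree larger than $1$ has a nodal ray, which minimality forbids. The frequency function is Almgren's. Obtaining monotonicity from a homogeneous competitor is the method of Weiss \cite{We}, and building competitors from the curves of a slice goes back to \cite{Wh,HM,DNSu}. Frequencies without a center manifold were used by Krummel and Wickramasekera \cite{KW}, relative to a plane, and by Brena and Decio \cite{BD}, relative to a fixed minimal surface. Minimal graphs fitted to a varifold at each scale appear in \cite{BDF,OAI}; in the latter they are glued into a center manifold. Gao \cite{Gao} rules out boundary branch points of least area disks in $\R^3$ by a comparison which keeps the average of two sheets fixed. What we believe to be new is the replacement of the center manifold by two minimizations over minimal graphs, in Proposition \ref{p:start} and Definition \ref{d:E}.

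\section{Outline of the proof}

In Section \ref{s:cones} we reduce everything to Theorem \ref{t:flat}. Its proof is modeled on the following computation. Suppose that $u_1,\dots,u_Q$ are functions on a half disk which vanish on the diameter, have zero sum and minimize the Dirichlet energy. Let $E(r)$ be their total energy up to the radius $r=e^t$. Let $H$, $E_t$ and $E_\vartheta$ be the integrals in the angle $\vartheta$ of $\sum|u_i|^2$, $\sum|\partial_tu_i|^2$ and $\sum|\partial_\vartheta u_i|^2$. With a dot for $\frac{d}{dt}$, we have for every $\lambda>0$
\[
\dot E=E_t+E_\vartheta,\qquad \lambda\dot H\le E_t+\lambda^2H,\qquad 2\lambda E\le\lambda^2H+E_\vartheta ,
\]
the last by comparison with the $\lambda$-homogeneous extension. Therefore
\begin{equation}\label{e:model}
\dot E-\lambda\dot H\ \ge\ E_\vartheta-\lambda^2H\ \ge\ 2\lambda(E-\lambda H),
\end{equation}
and a bound $E<\lambda H$ passes from one radius to all smaller ones. To repeat this for $T$ we must deal with three obstacles.
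\begin{itemize}
\item[(a)] $T$ is not a union of graphs. However, the competitor depends only on one slice of $T$, and a slice consists of $Q$ arcs and some short loops.
\item[(b)] The average of the sheets cannot be subtracted, because the problem is nonlinear. We let $H$ be the variance of the sheets, and $E(r)$ the \emph{least} excess of $T$ over a family of minimal graphs. A minimum can be differentiated from the left without knowing how the minimizer depends on $r$. Moreover, in the comparison we may pass to a minimal graph which fits the average of the slice.
\item[(c)] Some errors in \eqref{e:model} grow like a power of $\lambda$ times a power of the distance between $T$ and a smooth graph. We thus need one initial scale where this distance is tiny and $E/H$ is not too large. A point-picking argument provides it.
\end{itemize}
The initial scale is chosen in Section \ref{s:graphs}. Sections \ref{s:calibration} and \ref{s:EH} define $E$ and $H$, and Section \ref{s:comparison} builds the competitors. In Section \ref{s:frequency} we show that, if Theorem \ref{t:flat} fails, then $E/H$ has a limit $I_0>1$. In Section \ref{s:blowup} suitable normalized slices converge to curves $a_i\sin(I_0\vartheta)$. They all meet at $\vartheta=\pi/I_0$, and reconnecting two of them there gives a better competitor.

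\section{Tangent cones and reduction to flat points}\label{s:cones}

We denote by $T_{p,r}$ the image of $T$ under $z\mapsto(z-p)/r$. An \emph{open book} at $p\in\Gamma$ is a cone $\sum_jk_j\cur{V_j}$, where the $V_j$ are distinct half-planes with $\partial\cur{V_j}=\cur{T_p\Gamma}$ and the $k_j$ are positive integers with sum $Q$.

\begin{theorem}[\cite{DNSu}]\label{t:cones}
Let $T$ and $\Gamma$ be as in Theorem \ref{t:main}.
\begin{itemize}
\item[(a)] The function $2\Theta(T,\cdot)$ is upper semicontinuous on $\Gamma$, and its values are integers not smaller than $Q$. Where it equals $Q$, every tangent cone is an open book. Elsewhere the support of every tangent cone contains a $2$-plane.
\item[(b)] If $\Theta(T,q)=\frac Q2$, there are $C,\beta,\bar r>0$ such that at each $p\in\Gamma\cap\bB_{\bar r}(q)$ the tangent cone $T_{p,0}$ is unique and
\begin{equation}\label{e:decay}
\dist_H\big(\spt T_{p,r}\cap\overline\bB_1,\ \spt T_{p,0}\cap\overline\bB_1\big)\le Cr^\beta\qquad\forall r\le\bar r .
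\end{equation}
\end{itemize}
\end{theorem}

Part (a) is contained in \cite[Section 3 and Proposition 4.1]{DNSu}. Part (b) is \cite[Theorem 2.1]{DNSu}, which gives \eqref{e:decay}, with uniform constants, at any point of density $\frac Q2$ whose mass ratio at a given small radius is close enough to $\frac Q2$. Since $p\mapsto\|T\|(\overline\bB_r(p))$ is upper semicontinuous, one radius serves all $p$ near $q$.

For $z\notin\Gamma$ close to $q$, let $p(z)$ be the nearest point of $\Gamma$ and set $\mathbf d(z)=\frac{z-p(z)}{|z-p(z)|}$.

\begin{lemma}\label{l:directions}
Let $\Theta(T,q)=\frac Q2$ and $T_{q,0}=\sum_jk_j\cur{V_j}$, and let $\mathbf d_j\in V_j$ be the unit vector orthogonal to $T_q\Gamma$. Then $\min_j|\mathbf d(z)-\mathbf d_j|\to0$ as $z\to q$ in $\spt T\setminus\Gamma$.
\end{lemma}

\begin{proof}
Fix $r\le\bar r$. Applying \eqref{e:decay} at $p(z)$ with the radii $|z-p(z)|$ and $r$, we see that $\mathbf d(z)$ is within $2Cr^\beta$ of $\spt T_{p(z),r}\cap\overline\bB_1$ for $z$ close to $q$. Any limit of $\mathbf d(z)$ is then within $2Cr^\beta$ of $\spt T_{q,r}\cap\overline\bB_1$, hence within $3Cr^\beta$ of $\spt T_{q,0}$. As $r$ is arbitrary, the limit is a unit vector of $\spt T_{q,0}$ orthogonal to $T_q\Gamma$.
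\end{proof}

\subsection{From Theorem \ref{t:flat} to Theorem \ref{t:main} and Corollary \ref{c:convex}}
If $\Theta(T,q)<\frac{Q+1}2$, then $\Theta(T,q)=\frac Q2$. By Lemma \ref{l:directions}, in a small ball around $q$ the set $\spt T\setminus\Gamma$ splits into relatively open and closed pieces, on the $j$-th of which $\mathbf d(z)\to\mathbf d_j$. Let $T_j$ be the restriction of $T$ to that piece. Then $\partial T_j$ is locally a flat cycle supported in $\Gamma$, so $\partial T_j=k_j'\cur\Gamma$ by the constancy theorem \cite[4.1.31]{Fed}. Along any sequence of radii, the subsequential blow-ups of the $T_j$ at $q$ are locally normal currents supported in the $V_j$, and they add up to $T_{q,0}$. So they equal $k_j\cur{V_j}$, and $k_j'=k_j$. Each $T_j$ is area-minimizing because $\|T\|=\sum_j\|T_j\|$.

Theorem \ref{t:flat} now gives $T_j=k_j\cur{\Sigma_j}$ near $q$. The $\Sigma_j$ are disjoint away from $\Gamma$ by construction. Their tangent half-planes are distinct at $q$, and hence near $q$. This proves Theorem \ref{t:main}.

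For the corollary we use the wedge argument of \cite{All,DNS}. Let $\mathbf n$ be the inner normal to the convex domain at $q\in\Gamma=\bigcup_i\Gamma_i$. Every $z\in\Gamma$ satisfies $\dist(z-q,T_q\Gamma)\le C|z-q|^2\le C'(z-q)\cdot\mathbf n$. The convex cone $\{z:\dist(z,T_q\Gamma)\le C'z\cdot\mathbf n\}$ thus contains $\spt T-q$, by the convex hull property \cite[Theorem 19.2]{Sim}. It contains no $2$-plane, so $2\Theta(T,q)$ equals the boundary multiplicity and Theorem \ref{t:main} applies. \qed

\subsection{Straightening the boundary}
Let $T$ and $q$ be as in Theorem \ref{t:flat}, so that $\Theta(T,q)=\frac Q2$. We may assume $\beta<\min\{\alpha_0,1\}$. Parametrize $\Gamma$ by arclength as $\psi$, with $\psi(0)=q$. Take a parallel orthonormal frame $\mathbf n_0,\dots,\mathbf n_n$ of its normal bundle with $\mathbf n_0(0)\in V$. Then $\mathbf n_i'=-\bk_i\psi'$, where $\bk_i=\psi''\cdot\mathbf n_i$. We use the $C^{2,\beta}$ coordinates
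\[
\R^2\times\R^n\ni(x,y)\mapsto\psi(x_1)+x_2\mathbf n_0(x_1)+\sum_{i=1}^ny_i\mathbf n_i(x_1),
\]
in which the Euclidean metric becomes
\[
G=\big(1-\bk(x_1)\cdot(x_2,y)\big)^2dx_1^2+dx_2^2+|dy|^2 .
\]
From now on $|\cdot|$, $\vec T$ and $\|T\|$ refer to the standard metric of the coordinates, while $T$ minimizes $\int|\vec T|_G\,d\|T\|$. We set $\bp(x,y)=x$, $\bC_r=\{|x|<r\}$ and $B_r^+=\{x\in\R^2:|x|<r,\ x_2>0\}$. After a dilation the following holds, with $\eps_0>0$ as small as we wish.

\begin{assumption}\label{a:flat}
$T$ is $G$-minimizing in $\{|x|<2,\ |y|<2\}$, $\|\bk\|_{C^{1,\beta}}\le\eps_0$, and:
\begin{itemize}
\item[(i)] $x_2\ge0$ and $|y|\le\eps_0|x|^{1+\beta}$ on $\spt T$;
\item[(ii)] $\partial T$ is $Q$ times the $x_1$-axis, and $\bp_\sharp T=Q\cur{B_2^+}$;
\item[(iii)] $\|T\|(\bC_r)\le\pi Qr^2$ for $r\le1$, and $\int_{\bC_1}|\vec T-e_1\wedge e_2|^2\,d\|T\|\le\eps_0$.
\end{itemize}
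\end{assumption}

Indeed, (i) follows from Lemma \ref{l:directions} and \eqref{e:decay}, and (ii) from the constancy theorem. For (iii), note that $r^{-2}\|T\|(\bC_r)\to\frac{\pi Q}2$ and $\int_{\bC_r}|\vec T-e_1\wedge e_2|^2d\|T\|=2\|T\|(\bC_r)-\pi Qr^2$.

The letters $C$ and $c$ now denote positive constants depending only on $n$, $Q$ and $\beta$, and the same goes for the constants in $O(\cdot)$. The number $\eps_0$ is chosen last. The letters $p$ and $q$ will denote $n\times2$ matrices, with columns $p_1,p_2$ and $q_1,q_2$.

\section{Minimal graphs and the initial scale}\label{s:graphs}

The area integrand for graphs is $F(x,y,p)=|(e_1,p_1)\wedge(e_2,p_2)|_G$. We fix
\[
\gamma=\frac{\beta^2}{1000},\qquad m=\frac2{1-\gamma},\qquad \|v\|_r=\|Dv\|_{L^\infty(B_r^+)}+\|D^2v\|_{L^m(B_r^+)},
\]
so that $W^{2,m}\subset C^{1,\gamma}$. A small constant $\kappa=\kappa(n,\beta)$ will be determined by Lemma \ref{l:graphs} and Proposition \ref{p:calibration}.

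\begin{definition}
For $r\le1$, let $\sG_r$ be the set of solutions $v\in W^{2,m}(B_r^+,\R^n)$ of the Euler--Lagrange system of $F$ which vanish on $\{x_2=0\}$ and satisfy $\|v\|_r\le\kappa$. We write $\xi_v(x)$ for the unit $2$-vector orienting the graph of $Dv(x)$, and define
\[
X(v,r)=\int_{\bC_r}\big(|\vec T-\xi_v(x)|^2+|y-v(x)|^2\big)\,d\|T\| .
\]
\end{definition}

\begin{lemma}\label{l:graphs}
The set $\sG_r$ is compact in $C^1$. Moreover:
\begin{itemize}
\item[(a)] There is $v\in\sG_1$ with $\|v\|_1\le C\eps_0$.
\item[(b)] Let $v\in\sG_r$ with $\|v\|_r\le\frac\kappa2$. Let $\Phi$ be a harmonic polynomial which vanishes on $\{x_2=0\}$ and satisfies $\mu:=r^{-\gamma}\sup_{B_r^+}(|D\Phi|+r|D^2\Phi|)\le\frac\kappa{12}$. Then there is $v'\in\sG_r$ with $v'=v+\Phi$ on $\partial B_r^+$ and $\|v'-v\|_r\le6\mu$.
\item[(c)] If $v\in\sG_r$, $r\ge\frac12$ and $0<d<r$, then $\|v\|_{C^{2,\gamma}(B_{r-d}^+)}\le Cd^{-3}(\|v\|_r+\eps_0)$.
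\end{itemize}
\end{lemma}

If $X(v,r)=0$ for some $v\in\sG_r$, then $T\res\bC_r$ is supported in the graph of $v$, and Theorem \ref{t:flat} follows from Assumption \ref{a:flat}(ii) and Schauder theory. Our task is therefore to derive a contradiction from the following.

\begin{assumption}\label{a:contra}
Assumption \ref{a:flat} holds, and $X(v,r)>0$ for all $r\le1$ and all $v\in\sG_r$.
\end{assumption}

This is in force for the rest of the paper. We first select a smooth minimal graph which approximates $T$ very well, and which cannot be much improved on a slightly smaller half disk.

\begin{proposition}[Initial scale]\label{p:start}
There are $r_0\in(\frac12,1]$, $d\in(0,r_0-\frac12]$ and $v_0\in\sG_{r_0}$ with the following properties. Set
\[
\eps=X(v_0,r_0),\qquad r_1=r_0-\tfrac d4,\qquad \delta(r)=(\eps r)^\gamma,\qquad \rho(r)=r\,\delta(r)^{20},
\]
and $\bar v(x)=v_0(x)-x_2\,\partial_2v_0(0)$. Then:
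\begin{itemize}
\item[(a)] $\|v_0\|_{C^2(B_{r_0}^+)}\le\frac\kappa{10}$ and $0<\eps\le C\eps_0\,d^{64/\gamma}$; in particular $d\ge\eps^{\gamma/64}$;
\item[(b)] $X(v,r)\ge c\,\eps$ whenever $r_0-\frac d2\le r\le r_0$, $v\in\sG_r$ and $\|v-v_0\|_r\le\eps^{1/4}$;
\item[(c)] $|y-\bar v(x)|\le\rho(|x|)$ on $\spt T\cap\bC_{r_1}$.
\end{itemize}
\end{proposition}

We write $\delta$ and $\rho$ for $\delta(r)$ and $\rho(r)$. We also set $\Lambda=\eps^{-\gamma/16}$, so that $\Lambda\le\delta^{-1/16}$. As $\eps_0\to0$, we have $\Lambda\to\infty$ and $\delta\to0$ uniformly.

\subsection{Proof of Lemma \ref{l:graphs}}
Compactness follows from the Sobolev embedding. Write the system as
\[
\Delta v=\mathcal N(v):=\mathcal A(x,v,Dv)D^2v+\mathcal B(x,v,Dv),\qquad \mathcal A=\mathrm{Id}-F_{pp}.
\]
For $|y|,|p|\le\kappa$ we have $|\mathcal A|\le C\kappa$ and $|D_{y,p}\mathcal A|\le C$, while $\mathcal B$ and $D_{y,p}\mathcal B$ are $O(\eps_0)$ in $C^{0,\beta}$. Hence $\mathcal N$ is $C\kappa$-Lipschitz, with values in $L^m$, on the set of maps which vanish on $\{x_2=0\}$ and satisfy $\|v\|_1\le\kappa$. By odd reflection and the $L^m$ estimates in the disk, the inverse $\Delta^{-1}$ with zero boundary values is bounded from $L^m(B_1^+)$ to $W^{2,m}(B_1^+)$. So $\Delta^{-1}\mathcal N$ is $\frac12$-Lipschitz for small $\kappa$, and its fixed point gives (a).

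For $r=1$ we obtain (b) by setting $v'=v+u$, where $u$ is the fixed point of $u\mapsto\Phi+\Delta^{-1}(\mathcal N(v+u)-\mathcal N(v))$. It satisfies $\|u\|_1\le2\|\Phi\|_1\le6\mu$. For general $r$ we rescale. This preserves the bound on $\bk$, and $\tilde u(x)=u(rx)/r$ satisfies $r^\gamma\|u\|_r\le\|\tilde u\|_1\le\|u\|_r$.

Finally, $v$ solves a linear system with $C^{0,\gamma}$ coefficients which is a small perturbation of the Laplacian. Statement (c) is the Schauder estimate up to the flat part of the boundary. \qed

\subsection{Proof of Proposition \ref{p:start}}
Consider all pairs $(v,r)$ with $v\in\sG_r$ and
\[
d(v,r):=\min\big\{r-\tfrac12,\ \tfrac\kappa{10}-\|v\|_{C^2(B_r^+)}\big\}>0,
\]
and take the infimum of $X(v,r)\,d(v,r)^{-64/\gamma}$ over them. It is positive, by Assumption \ref{a:contra} and the compactness of $\sG_{1/2}$. It is at most $C\eps_0$, as we see from Lemma \ref{l:graphs}(a),(c) with the radius $\frac34$. Choose a pair $(v_0,r_0)$ which realizes the infimum up to a factor $2$, and let $d=d(v_0,r_0)$. This gives (a).

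Let $v$ be as in (b) and $s=r_0-\frac{3d}4$. Lemma \ref{l:graphs}(c) and interpolation between $C^1$ and $C^{2,\gamma}$ yield $\|v-v_0\|_{C^2(B_s^+)}\le C\eps^{\gamma/8}d^{-3}\le\frac d2$. Thus $d(v,s)\ge\frac d4$, and so $X(v,r)\ge X(v,s)\ge\frac12\,4^{-64/\gamma}\eps$.

For (c), let $(x,y)\in\spt T\cap\bC_{r_1}$ and $h=|y-v_0(x)|>0$. The ball of radius $\frac14\min\{h,d\}$ around this point lies in $\bC_{r_0}$, and $|y-v_0|\ge\frac h2$ on its intersection with $\{x_2\ge0\}$. In particular it misses $\Gamma$. The interior monotonicity formula gives $\eps\ge c\,h^2\min\{h,d\}^2$. Since $d\ge\eps^{\gamma/64}$, we conclude that $h\le C\eps^{1/4}$.

There is a point of $\spt T$ above $x=(0,\eps^{1/8})$. At that point the last bound and Assumption \ref{a:flat}(i) give $|\partial_2v_0(0)|\le C\eps^{\beta/8}$. Consequently, on $\spt T\cap\bC_{r_1}$,
\[
|y-\bar v(x)|\le\min\{C\eps^{\beta/8},\,2|x|^{1+\beta}\}\le C\eps^{\beta^2/32}|x|^{1+\beta/2}\le\rho(|x|),
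\]
where we took the geometric mean with weights $\frac\beta4$ and $1-\frac\beta4$. \qed

\section{Calibrations}\label{s:calibration}

We now replace $X$ by an equivalent quantity which $T$ minimizes. That small pieces of minimal surfaces can be calibrated is classical, see \cite{LM}. We need a calibration whose defect has a simple quadratic part. The coordinates in (c) below are of the kind used in unique continuation \cite{GL}; the need to make them compatible with the boundary was recognized in \cite{DDHM}.

Let $\bU_r=\overline{B_r^+}\times\{|y|\le2\kappa\}$. We write $P[w]$ for the value of a quadratic form $P$ at $w$.

\begin{proposition}\label{p:calibration}
There are quadratic forms $\cL_x(w,q)$, continuous in $x\in\overline{B_{r_0}^+}$ and uniformly comparable to $|w|^2+|q|^2$, with the following properties. For $r\le r_0$ and $v\in\sG_r$ there is a $2$-form $\omega_v$ on $\bU_r$, closed in the sense of distributions, whose value at $(x,y)$ is a fixed continuous function of $(x,y,v(x),Dv(x))$. Put $w=y-v(x)$ and $e_v(\xi)=2(|\xi|_G-\omega_v(\xi))$.
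\begin{itemize}
\item[(a)] For unit simple $2$-vectors $\xi$,
\[
c\,(|\xi-\xi_v|^2+|w|^2)\le e_v(\xi)\le C\,(|\xi-\xi_v|^2+|w|^2).
\]
\item[(b)] If $p=Dv+q$ with $|q|\le1$, and $\eta=|w|+|q|+|v-\bar v|+|Dv-D\bar v|$, then
\[
e_v\big((e_1,p_1)\wedge(e_2,p_2)\big)=(1+O(\eta))\,\cL_x(w,q).
\]
\item[(c)] On $\overline{B_{r_0}^+}\setminus\{0\}$ there are $C^1$ coordinates $(t,\vartheta)$, with $t=\log|x|$ and $\vartheta\in[0,\pi]$, which differ from logarithmic polar coordinates by a uniformly bi-Lipschitz map. There are also continuous, uniformly positive definite forms $P(t,\vartheta)$ and $R(t,\vartheta)$ with
\[
|P-\mathrm{Id}|+|R-\mathrm{Id}|+|\partial_tP|+|\partial_tR|\le C|x| .
\]
Writing $q_t=q\,\partial_tx$ and $q_\vartheta=q\,\partial_\vartheta x$, we have for every $\lambda\ge1$
\begin{equation}\label{e:polar}
\cL_x(w,q)\,dx=\Big(P[q_t]+R[q_\vartheta]+|x|\,O\Big(\lambda|w|^2+\frac{|q_t|^2+|q_\vartheta|^2}\lambda\Big)\Big)\,dt\,d\vartheta .
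\end{equation}
\end{itemize}
\end{proposition}

For an integer rectifiable current $S$ in $\bU_r$ we set $\cE(S,v)=\int e_v(\vec S)\,d\|S\|$, which is subadditive in $S$. We abbreviate $\cE(T\res\bC_r,v)$ to $\cE(v,r)$. By (a) this is nondecreasing in $r$ and comparable to $X(v,r)$. On the convex set $\bU_r$ the form $\omega_v$ is a uniform limit of smooth exact forms. The minimality of $T$ therefore gives
\begin{equation}\label{e:minimality}
\cE(v,r)\le\cE(S,v)\qquad\text{whenever }\spt S\subset\bU_r\text{ and }\partial S=\partial(T\res\bC_r).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:calibration}]
\textbf{Step 1. The Hessian of $F$.} We compute at $(x,\bar v(x))$ in the metric $G$, and identify $w\in\R^n$ with $(0,w)$. Let $\tau_i=(e_i,\partial_i\bar v)$ and $\bar g_{ij}=\langle\tau_i,\tau_j\rangle$, and let $w^\perp$ be the component of $w$ normal to $\tau_1,\tau_2$. Define
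\[
a=\sqrt{\det\bar g}\;\bar g^{-1},\qquad \bar h(w,w')=\langle w^\perp,w'^\perp\rangle,\qquad \Omega(w,w')=\frac{\langle\tau_1\wedge\tau_2,\,w\wedge w'\rangle}{\sqrt{\det\bar g}} .
\]
These are $C^1$ functions of $x$, and $\|\Omega\|_{C^1}\le C\kappa$. At the origin $a$ and $\bar h$ are the identity. On $\{x_2=0\}$ the matrix $a$ is diagonal, because $\partial_1\bar v=0$ there.

The component of $(\tau_1+q_1)\wedge(\tau_2+q_2)$ along $\tau_1\wedge\tau_2$ is an affine function of $q$ plus $\Omega(q_1,q_2)$. The orthogonal component is $q_1^\perp\wedge\tau_2+\tau_1\wedge q_2^\perp+O(|q|^2)$. Hence
\begin{equation}\label{e:hessian}
F_{pp}(x,\bar v,D\bar v)[q]=\sum_{i,j}a^{ij}\,\bar h(q_i,q_j)+2\Omega(q_1,q_2).
\end{equation}

\textbf{Step 2. The forms.} With $F$ and its derivatives evaluated at $(x,v,Dv)$, set
\begin{align*}
\omega_v={}&(F+F_y\cdot w)\,dx_1\wedge dx_2+(F_{p_1}\cdot dw)\wedge dx_2+dx_1\wedge(F_{p_2}\cdot dw)\\
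&+d\big(\tfrac12\Omega(w,dw)-\tfrac14x_1|w|^2\,dx_2\big).
\end{align*}
By the Euler--Lagrange system, the first line equals $F\,dx_1\wedge dx_2+d(w\cdot F_{p_1}\,dx_2-w\cdot F_{p_2}\,dx_1)$. So $\omega_v$ is closed. Define
\begin{align*}
\cL_x(w,q)={}&D^2_{(y,p)}F(x,\bar v,D\bar v)[(w,q)]-2\Omega(q_1,q_2)\\
&-(\partial_1\Omega)(w,q_2)+(\partial_2\Omega)(w,q_1)+x_1\,w\cdot q_1+\tfrac12|w|^2 .
\end{align*}
This differs by $O(\kappa)$ from $|q|^2+x_1w\cdot q_1+\frac12|w|^2\ge\frac16(|q|^2+|w|^2)$, so it is positive definite for small $\kappa$. Taylor's formula then gives (b).

There is a dimensional $c_0>0$ such that (b) implies (a) when $|\xi-\xi_v|\le c_0$. For the remaining $\xi$ we use $\omega_v=dx_1\wedge dx_2+O(\kappa)$, which gives $e_v(\xi)=|\xi-e_1\wedge e_2|^2+O(\kappa)$. This proves (a) for small $\kappa$.

\textbf{Step 3. The coordinates.} By \eqref{e:hessian}, $\cL_x(w,q)=\sum a^{ij}\bar h(q_i,q_j)+O(|w||q|+|w|^2)$. By Young's inequality the last term has the form allowed in \eqref{e:polar}. Let $\theta$ be the polar angle, let $a_{rr},a_{r\theta},a_{\theta\theta}$ be the entries of $a$ in the orthonormal polar frame, and put $\zeta=a_{r\theta}/a_{rr}$. Since $\det a=1$, every scalar function $u$ satisfies
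\[
\sum a^{ij}\partial_iu\,\partial_ju\;dx=\big(a_{rr}(\partial_tu+\zeta\,\partial_\theta u)^2+a_{rr}^{-1}(\partial_\theta u)^2\big)\,dt\,d\theta .
\]
The functions $\zeta$, $a_{rr}-1$, $\bar h-\mathrm{Id}$ and their first derivatives in $(t,\theta)$ are $O(e^t)$. Moreover $\zeta=0$ for $\theta\in\{0,\pi\}$. We can thus define $\theta(t,\vartheta)\in[0,\pi]$ by solving $\partial_t\theta=\zeta(t,\theta)$ with $\theta(-\infty,\vartheta)=\vartheta$. Its derivative in $\vartheta$ is $J=\exp\int_{-\infty}^t\partial_\theta\zeta$, where the integral is taken along the flow. Then (c) holds with $P=Ja_{rr}\bar h$ and $R=(Ja_{rr})^{-1}\bar h$.
\end{proof}

\section{Energy and separation}\label{s:EH}

From now on $0<r\le r_1$, and a dot denotes $\frac d{dt}=r\frac d{dr}$.

\subsection{The energy}
We minimize $\cE(v,r)$ over $v$. In the spirit of Ekeland's principle \cite{Ek}, the constraint lets $v$ move further from $v_0$ when this lowers the excess.

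\begin{definition}\label{d:E}
A map $v\in\sG_r$ is \textbf{\emph{admissible at $r$}} if
\[
\|v-v_0\|_r+\cE(v,r)^\gamma\le\cE(v_0,r_0)^\gamma .
\]
The \textbf{\emph{energy}} $E(r)$ is the minimum of $\cE(v,r)$ over such maps.
\end{definition}

The map $v_0$ is admissible, and the admissible maps form a compact subset of $C^1$. So the minimum is attained, and $0<E(r)\le C\eps$. Admissibility passes to smaller radii, so $E$ is nondecreasing. Admissible maps satisfy $\|v-v_0\|_r\le C\eps^\gamma$, and in particular $\|v\|_r\le\frac\kappa2$.

\begin{lemma}\label{l:close}
There is a constant $C_1\ge1$ such that, if $v$ is admissible at $r$ and $\cE(v,r)\le r^2\delta^2$, then $|Dv-D\bar v|\le C_1\delta$ on $B_r^+$.
\end{lemma}

\begin{proof}
By Morrey's inequality, the oscillation of $D(v-\bar v)$ on $B_r^+$ is at most $Cr^\gamma\|v-v_0\|_r\le C\delta$. Since $\partial_1(v-\bar v)=0$ on the axis, it is enough to bound an average of $\partial_2(v-\bar v)$. Take $\varphi\in C_c^\infty(B_r^+,[0,1])$ with $|D\varphi|\le C/r$ and $\int\varphi\ge cr^2$. Since $\partial T$ vanishes on $\varphi\,(y-\bar v)\,dx_1$,
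\[
Q\int\varphi\,\partial_2(v-\bar v)=T\big((y-\bar v)\,d\varphi\wedge dx_1\big)+T\big(\varphi\,d(y-v)\wedge dx_1\big).
\]
The first term is $O(r\rho)$. The form in the second vanishes on $\xi_v$, so that term is $O(rX(v,r)^{1/2})=O(r^2\delta)$.
\end{proof}

By the area formula, over almost every $x\in B_{r_1}^+$ the rectifiable set carrying $T$ has finitely many points $(x,y^j)$, which we list with multiplicity. The tangent plane at $(x,y^j)$ is the graph of a matrix $p^j$, with an orientation sign $\varsigma_j=\pm1$, and $\sum_j\varsigma_j=Q$.

Let $K$ be the set of $x$ over which there are exactly $Q$ points, necessarily positive, and $|p^j-D\bar v(x)|\le4C_1\delta(|x|)$ for all $j$. After removing a null set, $K$ is Borel and the part of $\|T\|$ where $\bp$ degenerates lies over its complement. We set
\[
\nu=\|T\|\res\{x\notin K\},\qquad M(r)=\tfrac d{dt}\,\nu(\bC_r),\qquad K_r=\{\vartheta:(\log r,\vartheta)\in K\}.
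\]
On $B_{r_1}^+\setminus K$ the Lebesgue measure is at most $\bp_\sharp\nu$. Hence, for almost every $r$,
\begin{equation}\label{e:badangles}
|[0,\pi]\setminus K_r|\le CM/r^2 .
\end{equation}

\begin{lemma}\label{l:lower}
If $v$ is admissible at $r$, $\cE(v,r)\le r^2\delta^2$ and $\frac r2\le s<r$, then
\[
\cE(v,r)-\cE(v,s)\ge(1-C\delta)\int_{K\cap B_r^+\setminus B_s^+}\sum_j\cL_x(y^j-v,\,p^j-Dv)\,dx+c\,\delta^2\,\nu(\bC_r\setminus\bC_s).
\]
\end{lemma}

\begin{proof}
Over $K$ we apply Proposition \ref{p:calibration}(b), where $\eta\le C\delta$ by Lemma \ref{l:close} and Proposition \ref{p:start}(c).

Off $K$, call a point \emph{steep} unless its tangent plane is the positively oriented graph of some $p$ with $|p-Dv|\le C_1\delta$. At steep points $e_v(\vec T)\ge c\delta^2$. At the other points of $\bC_r\setminus\bC_s$ we have $|p-D\bar v|\le2C_1\delta\le4C_1\delta(|x|)$, so almost every fiber off $K$ contains a steep point. The number of non-steep points in such a fiber is at most $Q$ plus the number of negative points, hence at most $Q+1$ times the number of steep points. By the area formula, the steep points carry a fixed fraction of $\nu(\bC_r\setminus\bC_s)$.
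\end{proof}

\subsection{The separation}
On $K$ we write $\mathring y^j=y^j-\frac1Q\sum_iy^i$ and $\mathring p^j=p^j-\frac1Q\sum_ip^i$. With $P$ and $R$ evaluated at $t=\log r$, we define
\begin{gather*}
H_0(r)=\int_{K_r}\sum_jP[\mathring y^j]\,d\vartheta,\qquad E_t(r)=\int_{K_r}\sum_jP[\mathring p^j_t]\,d\vartheta,\qquad E_\vartheta(r)=\int_{K_r}\sum_jR[\mathring p^j_\vartheta]\,d\vartheta,\\
A(v,r)=r^2\int_{K_r}\sum_j|p^j-Dv|^2\,d\vartheta+\delta^2M(r).
\end{gather*}
Subtracting the mean from $Q$ vectors can only lower the sum of the values of a nonnegative quadratic form. Thus $E_t+E_\vartheta\le CA(v,r)$ for every $v$. The function $H_0$ cannot be differentiated, so we correct it off $K$.

\begin{lemma}\label{l:H}
There is a left-continuous function $H$ on $(0,r_1)$, called the \emph{separation}, such that $|H|\le C\rho^2$ and
\begin{equation}\label{e:H-BV}
|H(r)-H(s)|\le C(r-s)+C\delta^{20}\,\nu(\bC_r\setminus\bC_s)\qquad\text{for }\tfrac r2\le s<r .
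\end{equation}
Moreover, for almost every $r$,
\begin{equation}\label{e:H-dot}
|H-H_0|\le C\delta^{40}M,\qquad \dot H\le2\sqrt{H_0E_t}+CrH_0+C\delta^{20}M .
\end{equation}
\end{lemma}

\begin{proof}
We use the $BV$ estimate for slices of Jerrard and Soner \cite{JS}. For $\psi\in C^1$ let $\Psi(x)=\sum_j\varsigma_j\psi(x,y^j)$. If $\varphi\in C_c^\infty(B_{r_1}^+)$, then
\[
\int\Psi\,\partial_1\varphi=T(\psi\,d\varphi\wedge dx_2)=-T(\varphi\,d\psi\wedge dx_2),
\]
and similarly for $\partial_2$. So $\Psi\in BV_{loc}$. On $K$ the measure $D\Psi$ has the density $\sum_j(D_x\psi+D_y\psi\,p^j)$, and off $K$ we have $|D\Psi|\le C\,\bp_\sharp(|D\psi|\,\nu)$.

Choose $\psi=(z,z\otimes z)$ with $z=(y-\bar v(x))/\rho(|x|)$. On $\spt T$ we have $|z|\le1$ and $|D\psi|\le C/\rho$. Fix a compactly supported $C^1$ map $\Xi$ with $\Xi(b,B)=B-\frac1Q\,b\otimes b$ for $|b|,|B|\le2Q$, and set $\cV=\rho(|x|)^2\,\Xi(\Psi)$. Then $|\cV|\le C\rho^2$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, $|D\cV|\le C\rho\,\bp_\sharp\nu$ off $K$, while on $K$ the derivative is absolutely continuous and
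\[
\cV=\sum_j\mathring y^j\otimes\mathring y^j,\qquad \partial_t\cV=\sum_j\big(\mathring y^j\otimes\mathring p^j_t+\mathring p^j_t\otimes\mathring y^j\big).
\]

Let $H$ be the left-continuous representative of $\int_0^\pi P:\cV\,d\vartheta$. Its derivative is the projection on the $t$-axis of the measure $\partial_t(P:\cV)$. On $K$ this measure has the density $2\sum_jP(\mathring y^j,\mathring p^j_t)+O(r\sum_j|\mathring y^j|^2)$. Off $K$ it is bounded by $C(\rho/r)\,\bp_\sharp\nu=C\delta^{20}\bp_\sharp\nu$. All the claims follow from these facts, the Cauchy--Schwarz inequality and \eqref{e:badangles}.
\end{proof}

\begin{definition}
A radius $r<r_1$ is \textbf{\emph{good}} if:
\begin{itemize}
\item[(i)] $E$, $H$ and $s\mapsto\nu(\bC_s)$ are differentiable at $r$, and \eqref{e:badangles}, \eqref{e:H-dot} hold;
\item[(ii)] $r$ is a Lebesgue point of the bounded map $s\mapsto\mathbf 1_{K_s}\,(1,y^1,p^1,\dots,y^Q,p^Q)\in L^1(0,\pi)$, for a fixed measurable ordering of the fibers;
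\item[(iii)] the slice $Z=\partial(T\res\bC_r)-(\partial T)\res\bC_r$ is an integral current; over $K_r$ it consists of the points $(x,y^j)$, oriented by $(\partial_\vartheta x,p^j_\vartheta)$; and its mass elsewhere is at most $M/r$.
\end{itemize}
\end{definition}

Almost every radius is good, by Lebesgue's differentiation theorem and the coarea formula for slices \cite[Section 28]{Sim}.

\section{Comparison surfaces}\label{s:comparison}

The next proposition replaces a slice by $Q$ Lipschitz graphs with zero average over a new minimal graph. We denote by $\bG_u$ the current carried by the graph of $u$.

\begin{proposition}\label{p:comparison}
Let $r$ be good, let $v$ be admissible at $r$, and put $A=A(v,r)$ and $r'=re^{-\delta^3}$. Assume that $\cE(v,r)+A\le r^2\delta^{38}$. Then there are $v'\in\sG_r$ and Lipschitz maps $g_1,\dots,g_Q:[0,\pi]\to\R^n$, which vanish at $0$ and $\pi$ and have zero sum, with the following properties.
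\begin{itemize}
\item[(a)] $\|v'-v\|_r\le C\delta^{-7}\sqrt A/r$ and $|g_i'|\le Cr\delta$. Moreover, at $t=\log r$,
\[
\sum_i\int_0^\pi P[g_i]=H+O(\delta A),\qquad\sum_i\int_0^\pi R[g_i']=E_\vartheta+O(\delta A).
\]
\item[(b)] Call a \emph{filling} any integral current $S$ in $\bU_r$ with $\partial S=\sum_i\partial\bG_{v'+u_i}$, where the $u_i$ are Lipschitz on $B_{r'}^+$, vanish on the diameter and equal $g_i(\vartheta)$ on the half circle. Every filling satisfies $\cE(v',r)\le\cE(S,v')+C\delta A$.
\item[(c)] For $1\le\lambda\le\Lambda$,
\[
2\lambda\,\cE(v',r)\le\Big(1+C\delta+\frac{Cr}\lambda\Big)\big(\lambda^2H+E_\vartheta+C\lambda^2\delta A\big).
\]
\item[(d)] If $\cE(v,r)=E(r)$, then $(1-\delta)E(r)\le\cE(v',r)+\delta A$.
\end{itemize}
\end{proposition}

\begin{proof}
We will repeatedly use that $M\le\delta^{-2}A$, and hence $M/r\le\delta^{17}\sqrt A$.

\textbf{Step 1. The maps $g_i$.} By \cite[4.2.25]{Fed} we can write $Z=Z_0+Z_1+\dots+Z_Q$ with $\|Z\|=\sum\|Z_i\|$. Here $Z_0$ is a cycle, and $Z_1,\dots,Z_Q$ are simple Lipschitz arcs joining the two points of $\Gamma\cap\partial\bC_r$. Each arc passes over every angle. So over almost every $\vartheta\in K_r$ each arc has exactly one point and $Z_0$ has none. We label the fibers so that $y^i$ lies on $Z_i$. The mass of $Z_0$, and the length of each arc off $K_r$, are at most $M/r$.

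Let $f_i^0(\vartheta)=\int_0^\vartheta\mathbf 1_{K_r}\,(p^i-Dv)_\vartheta$. Along $Z_i$, the function $y-v-f_i^0(\vartheta)$ starts from $0$. Its derivative in arclength is bounded, and vanishes almost everywhere over $K_r$. So this function is $O(M/r)$, and in particular $f_i^0(\pi)=O(M/r)$. The maps $f_i=f_i^0-\frac\vartheta\pi f_i^0(\pi)$ vanish at both endpoints and satisfy
\begin{equation}\label{e:fi}
\sup_{Z_i}|y-v-f_i|+\big\|f_i'-\mathbf 1_{K_r}(p^i-Dv)_\vartheta\big\|_{L^\infty}\le C\delta^2\sqrt A .
\end{equation}
Hence $\|f_i\|_{L^\infty}+\|f_i'\|_{L^2}\le C\sqrt A$, and $|f_i'|\le Cr\delta$ by Lemma \ref{l:close}.

Set $\bar f=\frac1Q\sum f_i$ and $g_i=f_i-\bar f$. By \eqref{e:fi}, up to errors $O(\delta^2\sqrt A)$ we have $g_i=\mathring y^i$ on $K_r$ and $g_i'=\mathbf 1_{K_r}\mathring p^i_\vartheta$. Together with \eqref{e:badangles} and \eqref{e:H-dot}, this proves the claims about $g_i$ in (a).

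\textbf{Step 2. The map $v'$.} On the half circle $|x|=r$, expand $\bar f=\sum b_k\sin k\theta$ in the usual polar angle. Then $\sum k^2|b_k|^2\le CA$. Let
\[
\Phi=\sum_{k\le\delta^{-4}}b_k\,(|x|/r)^k\sin k\theta ,
\]
and let $\phi(\vartheta)$ be its trace on the half circle. The Cauchy--Schwarz inequality gives
\[
\|\phi-\bar f\|_{L^\infty}\le C\delta^2\sqrt A,\qquad\|\phi'\|_{L^2}\le C\sqrt A,\qquad|D\Phi|+r|D^2\Phi|\le C\delta^{-6}\sqrt A/r .
\]
Since $r^{-\gamma}\le\delta^{-1}$, Lemma \ref{l:graphs}(b) provides $v'\in\sG_r$ with the bound in (a) and with $v'=v+\phi$ on the half circle. In particular $|Dv'-D\bar v|\le C\delta$, and
\begin{equation}\label{e:arc}
|y-v'-g_i(\vartheta)|\le C\delta^2\sqrt A\qquad\text{on }Z_i .
\end{equation}

\textbf{Step 3. Proof of (b).} We use the coordinates $(t,\vartheta,w)$ with $w=y-v'(x)$. Parametrize $Z_i$ by arclength as $s\mapsto(\log r,\vartheta(s),w(s))$. Let $S_i$ be the current parametrized by
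\[
(\tau,s)\mapsto\big(\log r-\tau\delta^3,\ \vartheta(s),\ (1-\tau)\,w(s)+\tau\,g_i(\vartheta(s))\big),\qquad0\le\tau\le1 .
\]
It joins $Z_i$ to the graph of $v'+g_i$ over the half circle of radius $r'$, and its two sides lie on $\Gamma$.

The part of $S_i$ with $\vartheta\in K_r$ is the graph of $v'+u$, where $|Du|\le C\delta$. By \eqref{e:arc} and the bounds on $g_i'$ and $\phi'$, we have $|u|+|\partial_tu|\le C\delta^{-1}\sqrt A$ and $\int_{K_r}|\partial_\vartheta u|^2d\vartheta\le CA$. This part contributes at most $C\delta^3(\delta^{-2}A+A)$ to $\cE(S_i,v')$. The remaining part has area at most $Cr\delta^3\cdot M/r\le C\delta A$, and $e_{v'}\le C$ on unit simple $2$-vectors. Hence $\cE(S_i,v')\le C\delta A$.

By the isoperimetric inequality, $Z_0$ bounds a current $S_0$ in the convex set $\bU_r$ with mass at most $C(M/r)^2\le C\delta A$. With the appropriate orientations, $S+S_0+\dots+S_Q$ has the same boundary as $T\res\bC_r$. Now (b) follows from \eqref{e:minimality}.

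\textbf{Step 4. Proof of (c).} Take $S=\sum\bG_{v'+u_i}$ with $u_i=(|x|/r')^\lambda g_i(\vartheta)$. Since $|Du_i|\le C(\Lambda\sqrt A/r+\delta)\le C\delta$, Proposition \ref{p:calibration}(b) applies with $\eta\le C\delta$. At $t=\log r'-\tau$, the forms $P$ and $R$ differ from their values at $\log r$ by at most $Cr(\tau+\delta^3)$. So \eqref{e:polar} gives
\[
\cE(S,v')\le\int_0^\infty\Big(1+C\delta+Cr\tau+\frac{Cr}\lambda\Big)e^{-2\lambda\tau}\,d\tau\ \sum_i\int_0^\pi\big(\lambda^2P[g_i]+R[g_i']\big)\,d\vartheta .
\]
We conclude by (a) and (b).

\textbf{Step 5. Proof of (d).} If (d) fails, then $A\le E/\delta$ and $\cE(v',r)\le(1-\delta)E$. Using $E/r^2\le\delta^{38}$, $\frac12-\gamma\ge\frac13$ and $r^{-2\gamma}\le\delta^{-2}$, we get
\[
\|v'-v\|_r\le C\delta^{-8}(E/r^2)^{1/2}\le C\delta^{-10}(E/r^2)^{1/3}E^\gamma\le\gamma\delta E^\gamma\le E^\gamma-\cE(v',r)^\gamma .
\]
So $v'$ is admissible at $r$ and $\cE(v',r)<E(r)$, contrary to the definition of $E$.
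\end{proof}

\section{The frequency function}\label{s:frequency}

Our frequency is the quotient $E/H$. This section proves the following.

\begin{theorem}\label{t:frequency}
Under Assumption \ref{a:contra}, $H(r)>0$ for all small $r$. Moreover:
\begin{itemize}
\item[(a)] the limit $I_0=\lim_{r\downarrow0}E(r)/H(r)$ exists and $1<I_0<\Lambda$;
\item[(b)] there are good radii $r_k\downarrow0$, $k\ge2$, along which $\limsup_k(\dot E-I_0\dot H)/H\le0$.
\end{itemize}
\end{theorem}

\subsection{The differential inequality}
We first check that $E-\lambda H$ has no downward jumps or other negative singular part. If $v$ attains $E(r)$, it is admissible at every $s<r$, and so
\begin{equation}\label{e:envelope}
E(r)-E(s)\ge\cE(v,r)-\cE(v,s).
\end{equation}
Suppose that $E(r)\le\Lambda H(r)$. Then $H(r)>0$ and $E(r)\le C\Lambda\rho^2\le r^2\delta^{39}$, so Lemma \ref{l:lower} applies to $v$. Combining it with \eqref{e:H-BV} and $C\Lambda\delta^{20}\le c\delta^2$, we obtain
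\begin{equation}\label{e:onesided}
(E-\lambda H)(r)-(E-\lambda H)(s)\ge-C\Lambda\,(r-s)\qquad\text{for }\tfrac r2\le s<r,\quad0\le\lambda\le\Lambda .
\end{equation}
The counterpart of \eqref{e:model} is the next lemma.

\begin{lemma}\label{l:ode}
There is a constant $C_2$ such that the following holds with $\sigma(r)=C_2r^{\gamma/2}$. Let $r$ be good and $1\le\lambda\le\Lambda$. Assume that $E\le\Lambda H$ and $\dot E-\lambda\dot H\le H$ at $r$, and let $v$ attain $E(r)$. Then $A(v,r)\le C\lambda^2H$, Proposition \ref{p:comparison} applies to $v$, and
\begin{equation}\label{e:ode}
\dot E-\lambda\dot H\ \ge\ E_\vartheta-\lambda^2H-\tfrac12\lambda\sigma H\ \ge\ 2\lambda(E-\lambda H)-\lambda\sigma H .
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A(v,r)$. Insert Lemma \ref{l:lower} in \eqref{e:envelope}, divide by $\log(r/s)$ and let $s\uparrow r$. Property (ii) of good radii allows us to pass to the limit, whichever $C^1$ map $v$ is. Since $\cL_x$ is positive definite, we get $\dot E\ge cA$. For the same reason $\sum_j\cL_x(y^j-v,p^j-Dv)\ge\sum_j\cL_x(\mathring y^j,\mathring p^j)$, so \eqref{e:polar} also gives
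\begin{equation}\label{e:E-dot}
\dot E\ge E_t+E_\vartheta-Cr(\lambda H_0+A/\lambda)-C\delta A .
\end{equation}
From \eqref{e:H-dot} and $M\le\delta^{-2}A$ we have
\begin{equation}\label{e:H-dot2}
\lambda^2|H-H_0|\le\delta A,\qquad\lambda\dot H\le2\lambda\sqrt{H_0E_t}+C\lambda rH_0+\delta A .
\end{equation}
Now $cA\le H+\lambda\dot H$ and $E_t\le CA$, so Young's inequality yields $A\le C\lambda^2H\le r^2\delta^{39}$. Thus Proposition \ref{p:comparison} applies.

Since $2\lambda\sqrt{H_0E_t}\le E_t+\lambda^2H_0$, the estimates \eqref{e:E-dot} and \eqref{e:H-dot2} give
\[
\dot E-\lambda\dot H\ge E_\vartheta-\lambda^2H-C(\lambda r+\lambda^2\delta)H .
\]
Proposition \ref{p:comparison}(c),(d) give
\[
2\lambda E\le\lambda^2H+E_\vartheta+C(\lambda r+\lambda^4\delta)H .
\]
As $r+\lambda^3\delta\le r+\sqrt\delta\le2r^{\gamma/2}$, these two inequalities imply \eqref{e:ode}.
\end{proof}

\subsection{Proof of Theorem \ref{t:frequency}}
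\textbf{Step 1. A bound at one radius.} Apply Lemma \ref{l:lower} to $v_0$ between the radii $r_0-\frac d2$ and $r_1$. We find a good $r$ between them with $A=A(v_0,r)\le C\eps/d\le\eps^{3/4}$. Proposition \ref{p:comparison} applies to $v_0$ and gives $v'$ with $\|v'-v_0\|_r\le\eps^{1/4}$. By Proposition \ref{p:start}(b) and Proposition \ref{p:comparison}(c),
\[
c\,\eps\le\cE(v',r)\le C\lambda H+CA/\lambda+C\lambda\delta A\qquad\text{for }1\le\lambda\le\Lambda .
\]
Take $\lambda=L/d$, with $L$ a large constant. The last two terms are at most $C\eps/L+CL\eps^{1+\gamma}d^{-2}$, and can be absorbed on the left. Hence $H(r)\ge c\,d\,\eps$. Since $E\le C\eps$ and $1/d\le\Lambda^{1/4}$, we conclude that $E(r)<C\Lambda^{1/4}H(r)$.

\textbf{Step 2. Propagation.} Assume that $E(s)<\lambda_*H(s)$ for some $s<r_1$ and $1\le\lambda_*\le\sqrt\Lambda$. Define
\[
\lambda(r)=\lambda_*\exp\int_r^s\sigma(\tau)\frac{d\tau}\tau,\qquad W(r)=E(r)-\lambda(r)H(r),
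\]
and note that $\lambda(r)\le\lambda(0)\le\lambda_*\exp(Cs^{\gamma/2})<\Lambda$. We claim that
\begin{equation}\label{e:propagation}
W(r)\le(r/s)^{2\lambda(0)}\,W(s)<0\qquad\forall r\in(0,s].
\end{equation}
Since $E$ is nondecreasing and $H$ is left-continuous, $W$ is negative on a left neighborhood of any point where it is negative. Let $(r_*,s]$ be the largest interval on which $W<0$. By \eqref{e:onesided}, on $[r_*,s]\setminus\{0\}$ the function $W$ is locally the sum of a nondecreasing and a Lipschitz function.

At every good radius in $(r_*,s)$ we have
\[
\dot W=\dot E-\lambda\dot H+\lambda\sigma H\ge2\lambda W\ge2\lambda(0)W .
\]
Indeed, this is \eqref{e:ode} if $\dot E-\lambda\dot H\le H$, and otherwise $\dot W>0$. So $r^{-2\lambda(0)}W$ is nondecreasing on $[r_*,s]\setminus\{0\}$. If $r_*>0$, we would get $W(r_*)<0$, against maximality. This proves \eqref{e:propagation}.

\textbf{Step 3. Proof of (a).} By Steps 1 and 2, for small $r$ we have $E\le C\Lambda^{1/4}H$, and $H$ is bounded below by a positive multiple of $r^{2\Lambda}$. Let $I_0=\liminf_{r\downarrow0}E/H$ and $\max\{1,I_0\}<\lambda_*\le\sqrt\Lambda$. Step 2 applies at a sequence of radii $s\downarrow0$, along which $\lambda(0)\to\lambda_*$. It follows that $\limsup E/H\le\lambda_*$. Comparing \eqref{e:propagation} with $H\le C\rho^2\le Cr^{2+40\gamma}$, we also get $\lambda_*\ge1+20\gamma$. Letting $\lambda_*\downarrow\max\{1,I_0\}$, we conclude first that $I_0\ge1+20\gamma$, and then that $E/H\to I_0$.

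\textbf{Step 4. Proof of (b).} If (b) fails, there is $\eta>0$ such that $\dot E-I_0\dot H\ge\eta H$ almost everywhere near $0$. Both $E$ and $H$ tend to $0$ with $r$. By \eqref{e:onesided}, the function $\mathcal H(r)=\int_0^rH(\tau)\frac{d\tau}\tau$ then satisfies
\[
\eta\,\mathcal H\le E-I_0H=o(H)=o(\dot{\mathcal H}).
\]
So $\mathcal H$ decays faster than every power of $r$. This contradicts the lower bound on $H$ in Step 3. \qed

\section{Blow-up of the slices and conclusion}\label{s:blowup}

We now show that Theorem \ref{t:frequency} is incompatible with minimality. Let $r_k$ be the radii given there, and $H_k=H(r_k)$. For large $k$, Lemma \ref{l:ode} applies at $r_k$ with $\lambda=I_0$. It gives $A\le CI_0^2H_k$ and $E_\vartheta\le(I_0^2+o(1))H_k$. Let $v_k'$ and $\sqrt{H_k}\,g_i^k$ be the maps provided by Proposition \ref{p:comparison}. Recall that $P,R\to\mathrm{Id}$ and $\delta\to0$ as $r\to0$. Along a subsequence, $g_i^k\to g_i$ uniformly and weakly in $W_0^{1,2}(0,\pi)$, and
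\begin{equation}\label{e:limit}
\sum_ig_i=0,\qquad\sum_i\|g_i\|_{L^2}^2=1,\qquad\sum_i\|g_i'\|_{L^2}^2\le\limsup_k\sum_i\|(g_i^k)'\|_{L^2}^2\le I_0^2 .
\end{equation}
Let $\Dir$ denote the Dirichlet integral on the half strip $\Pi=(-\infty,0)\times(0,\pi)$. Then
\begin{equation}\label{e:upper}
\sum_i\Dir(e^{I_0t}g_i)=\frac1{2I_0}\sum_i\int_0^\pi\big(I_0^2|g_i|^2+|g_i'|^2\big)\le I_0 .
\end{equation}

\begin{lemma}\label{l:blowup}
Let $h_i,\tilde h_i:[0,\pi]\to\R^n$ be Lipschitz maps which vanish at the endpoints and satisfy $\sum_i\bG_{h_i}=\sum_i\bG_{\tilde h_i}$. Then, for all $\varphi_i\in C_c^\infty(\Pi,\R^n)$ and $\ell\in(0,1)$,
\[
I_0\le\sum_i\Dir(e^{I_0t}\tilde h_i+\varphi_i)+\ell I_0^2+\sum_i\big(\ell\,\|h_i'\|_{L^2}^2+\ell^{-1}\|h_i-g_i\|_{L^2}^2\big).
\]
\end{lemma}

\begin{proof}
Translate $t$ so that $t=0$ corresponds to the radius $r_k'$. For $-\ell<t\le0$, let $u_i^k$ interpolate linearly between $h_i$ at $t=-\ell$ and $g_i^k$ at $t=0$. For $t<-\ell$, let
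\[
u_i^k=e^{I_0(t+\ell)}\tilde h_i(\vartheta)+\varphi_i(t+\ell,\vartheta).
\]
Let $S_k$ be the sum of the graphs of $v_k'+\sqrt{H_k}\,u_i^k$ over the two regions. The boundaries at $t=-\ell$ cancel, so $S_k$ is a filling.

The maps $\sqrt{H_k}\,u_i^k$ and their derivatives in $x$ tend to $0$ uniformly, because $I_0>1$, $\sqrt{H_k}\le C\rho(r_k)$ and $\sqrt{H_k}\,|(g_i^k)'|\le Cr_k\delta(r_k)$. Proposition \ref{p:comparison}(b),(d) and Proposition \ref{p:calibration}(b),(c) therefore give
\[
E(r_k)\le\cE(S_k,v_k')+o(H_k)\le H_k\Big(\sum_i\int_{\Pi\setminus\{t=-\ell\}}\big(|\partial_tu_i^k|^2+|\partial_\vartheta u_i^k|^2\big)+o(1)\Big).
\]
Divide by $H_k$, let $k\to\infty$ and use \eqref{e:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}]
In Lemma \ref{l:blowup} take $\tilde h_i=h_i$. Let first $h_i\to g_i$ in $W^{1,2}_0$, and then $\ell\to0$. We get $I_0\le\sum_i\Dir(e^{I_0t}g_i+\varphi_i)$ for all $\varphi_i$. By \eqref{e:upper}, each $e^{I_0t}g_i$ is harmonic, that is, $g_i''+I_0^2g_i=0$. Hence $g_i=a_i\sin(I_0\vartheta)$ with $a_i\in\R^n$. By \eqref{e:limit} the $a_i$ have zero sum and are not all zero. So $Q\ge2$, and we may assume that $a_1\ne a_2$.

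Since $I_0>1$, all the $g_i$ vanish at the interior angle $\pi/I_0$. Let $h_i=g_i$, and obtain the $\tilde h_i$ by exchanging $g_1$ and $g_2$ on $[\pi/I_0,\pi]$. This changes neither the sum of the graphs nor the sum in \eqref{e:upper}. Lemma \ref{l:blowup}, with $\ell\to0$, shows as before that $e^{I_0t}\tilde h_1$ is harmonic. This is impossible, because $\tilde h_1$ has a corner at $\pi/I_0$.

Assumption \ref{a:contra} is therefore false. This proves Theorem \ref{t:flat}, and with it Theorem \ref{t:main} and Corollary \ref{c:convex}.
\end{proof}

\end{document}
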